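\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Qed{\hfill\raisebox{.6ex}{\framebox[2.5mm]{}}\medskip}
\def\Fix{{\rm Fix}}
\begin{document}

\title{Numerically trivial automorphisms of prime order\\ on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type and let $\sigma$ be an automorphism of prime order $p$ acting trivially on $H^*(S,\mathbb Q)$. We prove that $p\leq 7$ if $K_S$ is ample and $S/\sigma$ is not ruled, in particular if $K_S$ is ample and $p_g>0$. When $p_g>0$ it is enough that the fixed part of $|K_S|$ contains no $(-2)$-curve. The bound is attained both for $p_g=0$ and for $p_g=1$. When $p_g=0$ the result applies to all automorphisms of prime order.
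\end{abstract}

\section{Introduction}

An automorphism of a surface is {\em numerically trivial} if it acts as the identity on rational cohomology. Such automorphisms are common on surfaces of general type with $p_g=0$. For instance, Rito \cite{Ri} described the involutions of surfaces with $p_g=0$ and $K^2=3$ through which the bicanonical map does not factor, and those in cases b) and d) of his Theorem 5 are numerically trivial. Moreover, if $p_g=0$ then $b_2\leq 9$, so every automorphism of prime order at least $11$ is numerically trivial.

Which primes occur as orders of numerically trivial automorphisms of surfaces of general type? Peters \cite{Pe} showed that only $2$ and $3$ occur if $|K|$ has no base points. The group of numerically trivial automorphisms has order at most $4$ if $\chi>188$ (\cite{Ca}) or if $q>0$ (\cite{CL}, \cite{CLZ}). Regular surfaces with small $\chi$ behave differently. Catanese and Frapporti \cite{CF} found a group of order $192$, and some fake projective planes have an automorphism of order $7$ (\cite{Ke}).

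In this paper we show that $7$ is the largest possible prime when $K_S$ is ample and the quotient is not ruled. There is no restriction on $\chi$ or on the base locus of $|K_S|$. For $p_g=0$ and $K^2\neq 8$ we also show that an automorphism of prime order at least $11$ must preserve a rational curve. Two cases are not settled here: surfaces with $(-2)$-curves (for $p_g>0$, only those in the fixed part of $|K_S|$ matter), and surfaces with $p_g=0$ and rational quotient which have $K^2=8$ or contain an invariant rational curve.

As in Keum's work \cite{Ke}, we compare Noether's formula on the resolved quotient with the Bogomolov--Miyaoka--Yau inequality. The difficulty is that the resolved quotient may be far from minimal. We show that each of its exceptional curves either has large canonical degree on $S$, or lifts to a curve which meets the complement of the fixed locus in a copy of $\mathbb C^*$. Curves of the second kind can be added to the boundary at no cost in Euler number. A similar device is used for open surfaces, see {\it e.g.} \cite{Pa}.

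Section \ref{gen} contains general facts on the quotient. In Section \ref{num} we prove a global upper bound and a local lower bound for the same quantity. They are combined in Section \ref{poss} to prove the main results, Theorems \ref{main} and \ref{rat}. Section \ref{ex} shows that the bound is sharp.

\bigskip
\noindent{\bf Notation}

All surfaces are complex and projective. A $(-n)$-curve is a smooth rational curve with self-intersection $-n$, while a rational curve may be singular. The topological Euler number is denoted by $e$. We write $[b_1,\ldots,b_\ell]$ for a chain of $(-b_i)$-curves. Its {\em determinant} is the absolute value of the determinant of its intersection matrix.

\section{General facts on automorphisms of prime order}\label{gen}

Let $S$ be a smooth minimal surface of general type, let $\sigma$ be an automorphism of prime order $p$, and let $\pi:S\rightarrow S/\sigma$ be the quotient map. The fixed locus $\Fix$ consists of a smooth curve $R$, possibly empty, and of isolated points. The image of an isolated point is a singularity $\frac1p(1,a)$ with $0<a<p$. On the minimal resolution $g:W\rightarrow S/\sigma$ it becomes a chain of determinant $p$.

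Define
$$H:=g^*\Big(K_{S/\sigma}+\big(1-\tfrac1p\big)\pi(R)\Big)=K_W+\Delta,\qquad \Delta=\sum\delta(C)\,C\geq 0 .$$
The divisor in brackets pulls back to $K_S$, so $H$ is nef and $pH^2=K_S^2$. A component of the branch curve has $\delta(C)=1-1/p$. For a $(-b)$-curve $C$ contracted by $g$, the equality $HC=0$ gives
\begin{equation}\label{coef}
\delta(C)\geq 1-2/b .
\end{equation}

For an irreducible curve $C\subset W$ put $\deg C:=pHC$. If $C$ is not contracted by $g$, let $\widehat C\subset S$ be the reduced preimage of $g(C)$. If $\widehat C$ is irreducible and not contained in $R$, then $\deg C=K_S\widehat C$. Otherwise $\deg C$ is $p$ times the canonical degree of a component of $\widehat C$. In particular
\begin{equation}\label{HK}
pHK_W=K_S^2-(p-1)K_SR .
\end{equation}
If $C$ is rational and $\widehat C$ is irreducible but not rational, then the Hurwitz formula gives $p_a(\widehat C)\geq (p-1)/2$. By adjunction and the Index Theorem,
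\begin{equation}\label{hur}
\deg C+\frac{(\deg C)^2}{K_S^2}\geq p-3 .
\end{equation}

If $\sigma$ is numerically trivial, then
\begin{equation}\label{lef}
e(\Fix)=e(S)=e(S/\sigma),\qquad \chi(\mathcal O_W)=\chi(\mathcal O_S).
\end{equation}
The first equality is the Lefschetz formula. The others follow by taking invariants in cohomology.

\begin{lemma}\label{chain}
Suppose $p\geq 11$. Let $[b_1,\ldots,b_\ell]$ be the chain over an isolated fixed point and put $k:=\sum\delta(C)K_WC$, the sum being over the curves of the chain. Then
$$\ell+\tfrac32k\geq \tfrac{14}3 .$$
\end{lemma}
{\bf Proof :}\\
Put $\beta:=\sum(b_i-2)$ and let $0<a'<p$ satisfy $aa'\equiv 1 \pmod p$. It is well known (see {\it e.g.} \cite{BP}) that
$$k=\beta-2+\frac{a+a'+2}{p}.$$
There is nothing to prove if $\ell\geq 5$. For $\ell=4,3,2,1$ we need $k\geq \frac49,\frac{10}9,\frac{16}9,\frac{22}9$, respectively.
\begin{description}
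\item[$\ell=4$.] If $\beta\geq 2$, then $k\geq\frac23$ by (\ref{coef}). For $\beta\leq 1$ the determinants are $5,9,11$. So the chain is $[2,3,2,2]$ and $k=\frac6{11}$.
\item[$\ell=3$.] If $\beta\geq 4$, then $k>2$. If $\beta=3$, then $p\leq 21$ and $k\geq 1+\frac4{21}$. For $\beta\leq 2$ the determinants are $4,7,8,10,12,13$. So the chain is $[3,3,2]$ and $k=\frac{15}{13}$.
\item[$\ell=2$.] If $\beta\geq 4$, then $k>2$. Otherwise the chain is $[3,4]$ and $k=\frac{20}{11}$.
\item[$\ell=1$.] Here $\beta\geq 9$, so $k>7$.\Qed
\end{description}

We use the logarithmic Bogomolov--Miyaoka--Yau inequality in the following form.

\begin{lemma}[\cite{Mi}, \cite{La}]\label{bmy}
If $D$ is a reduced simple normal crossing divisor on a smooth surface $X$ of general type, then $(K_X+D)^2\leq 3e(X\setminus D)$.
\end{lemma}

\section{Numerical restrictions}\label{num}

In this section $\sigma$ is numerically trivial, $p\geq 11$, and $W$ is not ruled. Let $\rho:W\rightarrow P$ be the morphism onto the minimal model, so that $K_P$ is nef. We also assume:
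\begin{description}
\item[$(*)$] $K_S$ has positive degree on each component of $R$, and on each curve of $S$ whose image in $W$ is contracted by $\rho$.
\end{description}

Write $K_W=\rho^*K_P+\sum\mu(C)C$, the sum being over the curves contracted by $\rho$. These curves are smooth and rational, and $\mu(C)\geq 1$. If two of them meet, one arises from blowing up a point of the other, so it has $\mu\geq 2$. From (\ref{HK}) we get
\begin{equation}\label{budget}
K_S^2\geq (p-1)K_SR+\sum\mu(C)\deg C .
\end{equation}

Let $C$ be a curve which is contracted by $\rho$, is not contracted by $g$, and is not a branch curve. By $(*)$ we have $\deg C\geq 1$. If $\deg C\leq 5$, then $\deg C$ is not divisible by $p$, so $\widehat C$ is irreducible. We call $C$ {\em light} if $\deg C\leq 5$ and $\widehat C$ is rational, and {\em heavy} otherwise.

\begin{lemma}\label{light}
Let $T\subset S$ be the union of $\Fix$ and of the curves $\widehat C$ with $C$ light. Then $e(S\setminus T)=0$.
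\end{lemma}
{\bf Proof :}\\
By (\ref{lef}), it suffices to show that the curves $\widehat C\setminus\Fix$ are pairwise disjoint copies of $\mathbb C^*$.

Let $C$ be light. Since $\deg C\leq\min(5,K_S^2)$, the Index Theorem gives $p_a(\widehat C)\leq 6$. The automorphism $\sigma$ has exactly two fixed points on the normalization of $\widehat C$. No other point of the normalization maps to $\Fix$, because $\widehat C$ would then have $p$ branches through one point. Outside $\Fix$ the curve $\widehat C$ is \'etale over $C$, hence smooth. Thus $\widehat C\setminus\Fix\cong\mathbb C^*$.

Suppose that two such curves $\widehat C$, $\widehat{C'}$ meet outside $\Fix$. Then they meet in at least $p$ points, so $p_a(\widehat C+\widehat{C'})\geq 10$. Put $s:=\deg C+\deg C'\leq 10$. The Index Theorem gives
$$s+s^2/K_S^2\geq 18.$$
Since $C$ and $C'$ meet, (\ref{budget}) gives $K_S^2\geq\max(s,2s-5)$. Hence the left-hand side is at most $16$ if $s\leq 8$, at most $9+\frac{81}{13}$ if $s=9$, and at most $10+\frac{100}{15}$ if $s=10$. This is a contradiction.\Qed

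Let $T_1,\ldots,T_N$ be the connected components of $T$. Each is a point or a curve, and each contains a fixed point, so it is $\sigma$-invariant. Put $D_j:=g^{-1}(\pi(T_j))$. These are disjoint connected curves, and their union contains the support of $\Delta$.

Contract $(-1)$-curves in $\bigcup D_j$, and then in its successive images, for as long as possible. This gives a morphism $h:W\rightarrow V$ onto a smooth surface, and $\rho$ factors through $h$. Put $Z_j:=h(D_j)$.

The set $Z_j$ is not a point. Indeed, $\pi$ gives a connected \'etale cover of degree $p$ of a punctured neighbourhood of $Z_j$, whereas a punctured ball is simply connected. Since $V$ is not ruled and $Z_j$ contains no $(-1)$-curve, $K_V$ has nonnegative degree on each component of $Z_j$.

Let $c_j\geq 0$ be the number of irreducible curves in $T_j$ and let $\ell_j\geq 1$ be the number in $Z_j$. Define
$$k_j:=\sum_{C\subset D_j}\delta(C)\,K_Vh_*C\geq 0,\qquad a_j:=\ell_j-c_j+\tfrac32k_j .$$

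\begin{proposition}\label{global}
Let $n$ be the number of blow-ups in $V\rightarrow P$. Then:
\begin{description}
\item[a)] $\sum a_j\leq\frac{25}{22}K_S^2+\frac52n$;
\item[b)] either $6n\leq K_S^2$, or else $n\leq 1$, $K_S^2\leq 5$ and $T$ is a finite set with at least $7$ points.
\end{description}
\end{proposition}
{\bf Proof :}\\
We have $K_V^2=K_P^2-n\geq -n$. By (\ref{lef}) and Noether's formula,
$$\sum(\ell_j-c_j)=e(V)-e(S)=K_S^2-K_V^2\leq K_S^2+n .$$
Since $K_W-h^*K_V$ is effective, (\ref{HK}) gives
\begin{equation}\label{kv}
K_V^2+\sum k_j=H\,h^*K_V\leq K_S^2/p .
\end{equation}
Thus $\sum k_j\leq K_S^2/11+n$, and a) follows.

Now $K_V$ is the sum of the pullback of $K_P$ and of $n$ total exceptional divisors. Each of these contains a $(-1)$-curve of $V$. Such a curve lies in no $Z_j$, so its strict transform in $W$ is heavy. Therefore, if every heavy curve has degree at least $c$, then (\ref{kv}) gives $cn\leq K_S^2$.

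It remains to consider the case where some heavy curve $C$ has degree at most $5$. By (\ref{hur}) and (\ref{budget}), for any such curve either $\deg C=5$ and $5\leq K_S^2\leq 8$, or $\deg C=K_S^2=4$. In both cases $n\leq 1$, so $6n\leq K_S^2$ if $K_S^2\geq 6$. If $K_S^2\leq 5$, then $\deg C=K_S^2$. By (\ref{budget}) and $(*)$, the curve $R$ is then empty and there are no light curves. So $T=\Fix$ consists of $e(S)=12\chi(\mathcal O_S)-K_S^2\geq 7$ points.\Qed

Next we bound $\sum a_j$ from below. Let $\widetilde S\rightarrow S$ be the minimal sequence of blow-ups after which the reduced total transform $\widetilde T$ of the one-dimensional part of $T$ has simple normal crossings. At each step we blow up a point of multiplicity $r\geq 2$ on the reduced total transform. If $T_j$ is a curve, put
$$\gamma_j:=K_ST_j+\sum(r-2)+2p_a(\widetilde T_j)-2,$$
the sum being over the blow-ups above $T_j$. If $T_j$ is a point, put $\gamma_j:=-3$.

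\begin{proposition}\label{local}
We have:
\begin{description}
\item[a)] $K_S^2\leq-\sum\gamma_j$;
\item[b)] $a_j+\frac{14}9\gamma_j\geq 0$ for every $j$.
\end{description}
\end{proposition}
{\bf Proof :}\\
Blowing up a point of multiplicity $r$ on a reduced curve $D$, and replacing $D$ by its reduced total transform, increases $K(K+D)$ by $r-2$. By adjunction,
$$(K_{\widetilde S}+\widetilde T)^2=K_S^2+\sum_{\dim T_j=1}\gamma_j .$$
By Lemma \ref{light}, $e(\widetilde S\setminus\widetilde T)$ is the number of $T_j$ which are points. So a) follows from Lemma \ref{bmy}.

If $T_j$ is a point, then $h$ is an isomorphism near $D_j$, and b) is Lemma \ref{chain}. Let $T_j$ be a curve. By $(*)$ we have $K_ST_j\geq c_j$, hence $\gamma_j\geq c_j-2$.

\medskip\noindent
{\bf Case 1:} $\gamma_j\geq c_j-1$.\\
Since $\ell_j\geq 1$ and $k_j\geq 0$, we get $a_j+\frac{14}9\gamma_j\geq\frac59(c_j-1)\geq 0$.

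\medskip\noindent
{\bf Case 2:} $\gamma_j=c_j-2$.\\
The required inequality is
\begin{equation}\label{need}
\ell_j+\tfrac32k_j\geq\frac{28-5c_j}{9}.
\end{equation}
It holds if $c_j\geq 4$ or $\ell_j\geq 3$. So suppose $c_j\leq 3$ and $\ell_j\leq 2$.

In this case $K_ST_j=c_j$, $p_a(\widetilde T_j)=0$, and every blow-up above $T_j$ has $r=2$. Blowing up a double point which is not a node always produces another singular point which is not a node. Hence $T_j$ has only nodes, and it is a tree of $(-3)$-curves. It is therefore $[3]$, $[3,3]$ or $[3,3,3]$, and it contracts to a quotient singularity of order $3$, $8$ or $21$.

The automorphism $\sigma$ acts freely on a punctured neighbourhood of this singularity. Its quotient is a quotient singularity whose local fundamental group has order at least $33$, and $Z_j$ is the exceptional curve of its minimal resolution. As $\ell_j\leq 2$, the curve $Z_j$ is a chain of determinant at least $33$. So it contains a $(-b)$-curve with $b\geq 6$.

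Let $C\subset W$ be the strict transform of this curve. Then $C^2\leq-6$ and $K_WC\geq 4$. A light curve is not a component of $\Delta$, so it satisfies $K_WC\leq HC<1$. Thus $C$ is a branch curve or is contracted by $g$, and in both cases $\delta(C)\geq\frac23$. Hence $k_j\geq\frac83$, which gives (\ref{need}).\Qed

\section{Possibilities}\label{poss}

\begin{theorem}\label{main}
Let $S$ be a smooth minimal surface of general type with a numerically trivial automorphism $\sigma$ of prime order $p$. Suppose that one of the following holds:
\begin{description}
\item[a)] $K_S$ is ample and $S/\sigma$ is not ruled;
\item[b)] $p_g(S)>0$ and the fixed part of $|K_S|$ contains no $(-2)$-curve.
\end{description}
Then $p\leq 7$. Moreover, $p=7$ occurs in both cases.
\end{theorem}
{\bf Proof :}\\
Suppose $p\geq 11$. In case a) the hypotheses of Section \ref{num} clearly hold. In case b) every holomorphic $2$-form on $S$ is invariant. So $W$ is not ruled, and every such form is pulled back from $P$. These forms vanish on all the curves mentioned in $(*)$. Those curves thus lie in the fixed part of $|K_S|$, and $(*)$ holds.

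If $6n\leq K_S^2$, Propositions \ref{global} and \ref{local} give
$$\frac{14}9K_S^2\leq\sum a_j\leq\Big(\frac{25}{22}+\frac5{12}\Big)K_S^2=\frac{205}{132}K_S^2 .$$
This is impossible, because $14\cdot132=1848>1845=9\cdot205$. In the remaining case of Proposition \ref{global} b), we get
$$7\cdot\frac{14}3\leq\sum a_j\leq\frac{125}{22}+\frac52,$$
which is also impossible. Examples with $p=7$ are given in Section \ref{ex}.\Qed

\begin{corollary}\label{cor}
Let $S$ be a smooth surface with $K_S$ ample and $p_g=0$.
\begin{description}
\item[a)] If $\sigma$ is any automorphism of prime order $p\geq 11$, then $S/\sigma$ is rational.
\item[b)] If $1\leq\dim H^1(S,\mathbb Z/2)\leq 4$, then every prime dividing $|{\rm Aut}(S)|$ is at most $7$.
\end{description}
\end{corollary}
{\bf Proof :}\\
We have $q=0$ and $b_2=10-K_S^2<p-1$, so $\sigma$ is numerically trivial. By Theorem \ref{main} the quotient is ruled, hence rational.

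In b), an automorphism $\sigma$ of prime order at least $11$ acts trivially on $H^1(S,\mathbb Z/2)$, because $|{\rm GL}_4(\mathbb F_2)|=2^6\cdot3^2\cdot5\cdot7$. Then $H^1(S/\sigma,\mathbb Z/2)\neq0$, so $W$ is not simply connected. This contradicts a).\Qed

Lemma \ref{chain} also restricts the case of a rational quotient.

\begin{theorem}\label{rat}
Let $S$ be a smooth minimal surface of general type with $p_g=0$ and $K^2\neq 8$. Any automorphism $\sigma$ of $S$ of prime order $p\geq 11$ preserves a rational curve.
\end{theorem}
{\bf Proof :}\\
The automorphism group of a fake projective plane has order $1$, $3$, $9$ or $21$ (\cite{CS}). So we may assume $d:=K_S^2\leq 7$. As above, $\sigma$ is numerically trivial, so it preserves every negative curve. Suppose that it preserves no rational curve. Then $K_S$ is ample, and $W$ is rational by Corollary \ref{cor}.

Let $c$ be the positive root of $c+c^2/d=p-3$. A $(-1)$-curve $C\subset W$ either has $\deg C\geq p$ or satisfies (\ref{hur}), so $\deg C\geq c$. Since $b_2(W)\geq 3$, all $K_W$-negative extremal rays are spanned by $(-1)$-curves. By the Cone Theorem, $K_W+\frac pcH$ is nef. Its square is nonnegative, which by (\ref{HK}) means
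$$-K_W^2\leq 1+\frac{3d}c+\frac{3d}{c^2}-\frac{2(p-1)}{c}K_SR .$$
The sum of the first three terms is largest for $d=7$ and $p=11$. There $c>4.7$, and the sum is less than $7$. Also $(p-1)/c=1+c/d+2/c>2$. Hence
\begin{equation}\label{kw}
-K_W^2\leq 6-4K_SR .
\end{equation}

No component of $R$ is rational, so by (\ref{lef}) there are at least $12-d$ isolated fixed points. Below we sum over these points, with the notation of Lemma \ref{chain}. Noether's formula and (\ref{kw}) give
$$12-d\leq\sum\ell=d-K_W^2\leq d+6-4K_SR .$$
If $R\neq\emptyset$, this forces $d\geq 5$ and $K_SR\leq 2$, so $R^2\leq 0$ by the Index Theorem. Thus the branch curve $B\subset W$ always satisfies $K_WB=K_SR-(p-1)R^2\geq 0$. Therefore
$$\sum k\leq \Delta K_W=HK_W-K_W^2\leq \frac d{11}+6 .$$
Lemma \ref{chain} now gives $\frac{14}3(12-d)\leq\frac{25}{22}d+15$, which is false for $d\leq 7$.\Qed

\section{Example}\label{ex}

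We show that $p=7$ occurs in both cases of Theorem \ref{main}.

\medskip\noindent
{\bf Step 1:} {\em A surface with $p_g=0$.}\\
There is a fake projective plane $X$ with an automorphism $\sigma$ of order $7$ such that the minimal resolution of $X/\sigma$ is an elliptic surface of Kodaira dimension $1$, with multiple fibres of multiplicities $(2,4)$ and fundamental group $\mathbb Z/2$ (\cite{Ke}, \cite{BK}). Since $b_2(X)=1$, the automorphism $\sigma$ is numerically trivial. This is an example for case a). Its three fixed points give chains $[2,2,3]$, for which $\ell+\frac32k=\frac{51}{14}$. So the inequality of Lemma \ref{chain} fails for $p=7$.

\medskip\noindent
{\bf Step 2:} {\em A surface with $p_g=1$.}\\
The \'etale double cover of $X/\sigma$ pulls back to a connected \'etale double cover $S\rightarrow X$, and $\sigma$ lifts to an automorphism of $S$ of order $7$. The divisor $K_S$ is ample, with $K_S^2=18$ and $\chi(\mathcal O_S)=2$.

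We check that $q(S)=0$. Every holomorphic $1$-form on $S$ is anti-invariant under the covering involution. The wedge product of two such forms therefore descends to $X$, and so it vanishes. If $q(S)>0$, the Albanese map of $S$ is thus a pencil. The class of its fibre is invariant, nonzero and of square zero. This is impossible, because $b_2(X)=1$.

Hence $p_g(S)=1$ and $b_2(S)=4$. An automorphism of order $7$ acts trivially on $\mathbb Q^4$, so the lift of $\sigma$ is numerically trivial. This is an example for case b).

\end{document}
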